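\documentclass[10pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\IN}{\mathrm{in}}
\newcommand{\OUT}{\mathrm{out}}
\newcommand{\slow}{\mathrm{slow}}
\newcommand{\fast}{\mathrm{fast}}
\newcommand{\id}{\mathrm{id}}

\title[A Single-Chart Proof of the Entry-Exit Criterion]{%
A Single-Chart Proof of the Entry-Exit Criterion for
Relaxation Oscillations in Multi-Dimensional Slow-Fast Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For slow-fast systems
$\dot p=\epsilon f(p,z,\epsilon)+h(p,z,\epsilon)$, $\dot z=g(p,z,\epsilon)$
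on $\R^n\times\R^m$, Hsu and Ruan gave a criterion for the existence and
stability of relaxation oscillations near a closed singular orbit with
turning points. We give a short proof of this criterion for all $n$ and $m$.
Each fast variable is replaced by a coordinate of the type $z+\epsilon\ln z$.
The singular orbit then becomes a closed orbit of a piecewise smooth vector
field that crosses its switching hyperplanes transversally, and the $C^1$
convergence of the return map follows from Gronwall's inequality.
No invariant manifold theory, blow-up or exchange lemma is needed.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec_intro}

Let $f$, $g$ and $h$ be smooth, and let $\epsilon>0$ be small. We study
\begin{equation}\label{deq_pz}
  \dot p=\epsilon f(p,z,\epsilon)+h(p,z,\epsilon),
  \qquad
  \dot z=g(p,z,\epsilon),
  \qquad (p,z)\in\R^n\times\R^m,
\end{equation}
when $g$ and $h$ vanish on sets $M_i=\{z=z_i\}$, $1\le i\le N$.
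Away from these sets the motion is approximated by the
\emph{limiting fast system}
\begin{equation}\label{fast_pz}
  \dot p=h(p,z,0),\qquad \dot z=g(p,z,0).
\end{equation}
On $M_i$, in the time $\tau=\epsilon t$, it is approximated by the
\emph{limiting slow system}
\begin{equation}\label{slow_pz}
  p'=f(p,z_i,0),\qquad z=z_i.
\end{equation}
Suppose that orbits $\gamma_i$ of \eqref{fast_pz} and orbit segments
$\sigma_i$ of \eqref{slow_pz} join up into a loop
\begin{equation}\label{config}
  \gamma_1\cup\sigma_1\cup\dots\cup\gamma_N\cup\sigma_N.
\end{equation}
A family of periodic orbits of \eqref{deq_pz} that tends to this loop as
$\epsilon\to0$ is called a \emph{relaxation oscillation}.
If $M_i$ loses stability along $\sigma_i$, nearby solutions leave it only
when the accumulated expansion has made up for the accumulated contraction.
This balance is the \emph{entry-exit relation}.

Hsu and Ruan \cite{HR} extended the relation to several fast variables and
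used it to define a singular return map along \eqref{config}. Their main
theorem says that a nondegenerate fixed point of this map yields a relaxation
oscillation, whose stability can be read off from the derivative of the map.
It applies, for instance, to the eco-evolutionary model of Cortez and Weitz
\cite{CW}. The difficult step is to control the derivative of the true return
map at the corners where $\gamma_i$ meets a slow segment. In \cite{HR} this is
done with three charts at each corner, Fenichel coordinates \cite{Fenichel},
and the General Exchange Lemma of Schecter \cite{Schecter}.

Our aim is to prove the theorem by an elementary argument in one chart.
To see the idea, take $m=1$, $z>0$, $h=zH$ and $g=zG$. The variable $z$
describes the fast segments and $\epsilon\ln z$ describes the slow ones.
Their sum
\[
  w=z+\epsilon\ln z
\]
describes both. It satisfies $\dot w=(\epsilon+z)G$, so that
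\begin{equation}\label{idea}
  \frac{dp}{dw}=\frac{\theta f+(1-\theta)H}{G},
  \qquad \theta=\frac{\epsilon}{\epsilon+z}\in(0,1).
\end{equation}
As $\epsilon\to0$ we have $z\to\max(w,0)$, while $\theta\to1$ for $w<0$ and
$\theta\to0$ for $w>0$. The corners lie on $w=0$, and $G\ne0$ there. The weight
$\theta$ has a large derivative, but it depends only on the independent
variable $w$, so it is never differentiated in the variational equation of
\eqref{idea}. Bounded convergence and Gronwall's inequality therefore give
$C^1$ convergence of the passage through a corner. The general case is no
harder, because only one fast variable switches at each corner.

The entry-exit relation goes back to Beno\^{\i}t \cite{Benoit}. For planar
systems, the smoothness of the passage was studied through blow-up by
De Maesschalck and Schecter \cite{DS}, and through an auxiliary logarithmic
variable and the Exchange Lemma by Hsu \cite{Hsu17}; see Lu \cite{Lu} for a
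recent version with parameters. Planar criteria for relaxation oscillations
are due to Hsu \cite{Hsu19} and Hsu and Wolkowicz \cite{HW}. The closest
elementary work is that of Ai and Sadhu \cite{AS} and Ai and Yi \cite{AY}, who
treat planar systems by deriving asymptotic formulas for the solutions.
Exit points for coupled fast variables have been found by Borsotti
\cite{Borsotti} and by Beldiman and Halanay \cite{BH}. The cycles in \cite{BH}
pass through a fold, so an $O(1/\epsilon)$ bound on the derivative of the
passage suffices there. The present criterion requires the limit of that
derivative.

Several ingredients of the proof are borrowed. The variable $\epsilon\ln z$
and the singular return map are taken from \cite{Hsu17,HR}. The inverse of
$z\mapsto z+\epsilon\ln z$ is the resolvent of a monotone function, and the
convergence of resolvents to a projection is classical \cite{Brezis}.
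The persistence of crossing cycles under smoothing is familiar in the theory
of piecewise smooth systems; see Sotomayor and Teixeira \cite{ST} and Buzzi,
Panazzolo and da Silva \cite{BPS}. What appears to be new is that the
coordinate $w$ turns the entry-exit problem into such a crossing problem.
No result of these papers is used in the proof.

Section~\ref{sec_main} contains the assumptions and the criterion,
Section~\ref{sec_proof} contains the proof, and Section~\ref{sec_ex}
illustrates it with two examples.

\section{Main Theorem}
\label{sec_main}

\subsection{The Assumptions}
\label{sec_hyp}

Objects indexed by $i$ are extended $N$-periodically to all integers.
We write $z^{(j)}$ for the components of $z$ and $\mathsf e_j$ for the
standard basis vectors of $\R^m$. Fix intervals $I_j=(a_j,b_j)$,
$1\le j\le m$, each with at least one finite endpoint. A \emph{vertex} is a
point $z\in\R^m$ such that every $z^{(j)}$ is an endpoint of $I_j$.

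\begin{assumption}\label{hyp_inv}
For all small $\epsilon\ge0$, the component $g^{(j)}$ vanishes when $z^{(j)}$
is an endpoint of $I_j$, and $h$ vanishes when $z$ is a vertex.
\end{assumption}

\begin{assumption}\label{hyp_fast}
There are vertices $z_i$, points $A_i,B_i\in\R^n$, indices
$J_i\in\{1,\dots,m\}$, and orbits $\gamma_i$ of \eqref{fast_pz} going from
$(B_{i-1},z_{i-1})$ at $t=-\infty$ to $(A_i,z_i)$ at $t=\infty$, along which
\[
  z^{(J_i)}\in I_{J_i}
  \qquad\text{and}\qquad
  z^{(j)}=z_i^{(j)}\quad\text{for } j\ne J_i.
\]
Every $j\in\{1,\dots,m\}$ occurs among the $J_i$.
\end{assumption}

The case $z_{i-1}=z_i$ is allowed. Let $\Phi_i$ be the flow of
\eqref{slow_pz}, and put
\[
  \lambda_i^{(j)}(p)=\frac{\partial g^{(j)}}{\partial z^{(j)}}(p,z_i,0).
\]

\begin{assumption}\label{hyp_slow}
There are times $\tau_i>0$ with $\Phi_i(\tau_i,A_i)=B_i$.
\end{assumption}

The slow segments are $\sigma_i=\Phi_i([0,\tau_i],A_i)\times\{z_i\}$.

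\begin{assumption}\label{hyp_nondegen}
For every $i$,\quad $\lambda_i^{(J_i)}(A_i)<0<\lambda_i^{(J_{i+1})}(B_i)$.
\end{assumption}

Given $i$ and $j$, let $k\le i$ be the largest integer with $J_k=j$, and set
\[
  \zeta_i^{(j)}=\sum_{l=k}^{i-1}\int_0^{\tau_l}
    \lambda_l^{(j)}\big(\Phi_l(u,A_l)\big)\,du,
  \qquad
  \xi_i^{(j)}(\tau)=\zeta_i^{(j)}+\int_0^{\tau}
    \lambda_i^{(j)}\big(\Phi_i(u,A_i)\big)\,du.
\]
Thus $\xi_i^{(j)}$ is the exponent accumulated since the last jump of
$z^{(j)}$, and $\zeta_i^{(J_i)}=0$. The last assumption is the entry-exit
relation.

\begin{assumption}\label{hyp_int}
For $0<\tau\le\tau_i$, we have $\xi_i^{(j)}(\tau)=0$ if and only if
$j=J_{i+1}$ and $\tau=\tau_i$.
\end{assumption}

It follows that $\xi_i(\tau_i)=\zeta_{i+1}$. After a jump of $z^{(j)}$, the
$j$th exponent starts from zero with negative slope, and it has no further zero
before the next jump of $z^{(j)}$. Hence
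\begin{equation}\label{negative}
  \xi_i^{(j)}<0\ \text{ on }[0,\tau_i],
  \quad\text{except that}\quad
  \xi_i^{(J_i)}(0)=\xi_i^{(J_{i+1})}(\tau_i)=0.
\end{equation}

\subsection{The Singular Return Map}
\label{sec_maps}

Let $\Lambda_i=\{\zeta\in\R^m:\zeta^{(J_i)}=0\}$. The solution of
\begin{equation}\label{slow_pzeta}
  p'=f(p,z_i,0),\qquad \zeta'=\lambda_i(p)
\end{equation}
that starts at $(A_i,\zeta_i)\in\R^n\times\Lambda_i$ reaches
$(B_i,\zeta_{i+1})\in\R^n\times\Lambda_{i+1}$ at time $\tau_i$.
By Assumption~\ref{hyp_nondegen} it is transversal to these hyperplanes at its
two ends. The transition map along it, defined near $(A_i,\zeta_i)$, is the
\emph{generalized entry-exit function} $\widehat Q_i$.

For the fast segments, define
\[
  d_j(q)=\frac{(q-a_j)(b_j-q)}{b_j-a_j}
\]
if $I_j$ is bounded, $d_j(q)=q-a_j$ if $b_j=\infty$, and $d_j(q)=b_j-q$ if
$a_j=-\infty$. The polynomial $d_j$ is positive on $I_j$ and has simple zeros at
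the finite endpoints. The number $\omega_i^{(j)}=d_j'(z_i^{(j)})$ is $1$ if
$z_i^{(j)}=a_j$ and $-1$ if $z_i^{(j)}=b_j$. Let $z_i[q]$ denote $z_i$ with its
$J_i$th component replaced by $q$. By Assumption~\ref{hyp_inv}, the system
\begin{equation}\label{fast_pq}
  \dot p=\frac{h(p,z_i[q],0)}{d_{J_i}(q)},
  \qquad
  \dot q=\frac{g^{(J_i)}(p,z_i[q],0)}{d_{J_i}(q)}
\end{equation}
extends smoothly across the zeros of $d_{J_i}$, and $\gamma_i$ is a
reparametrized orbit segment of it. By Assumption~\ref{hyp_nondegen},
$\dot q\ne0$ at both ends of $\gamma_i$. So \eqref{fast_pq} traverses $\gamma_i$
in finite time and defines a transition map $\pi_i$ from
$\{q=z_{i-1}^{(J_i)}\}$ to $\{q=z_i^{(J_i)}\}$. We regard $\pi_i$ as a function
of $p$ near $B_{i-1}$, with $\pi_i(B_{i-1})=A_i$.

The \emph{singular return map} is
\begin{equation}\label{def_P}
  \widetilde P=(\pi_1\times\id)\circ\widehat Q_N\circ(\pi_N\times\id)
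  \circ\dots\circ\widehat Q_2\circ(\pi_2\times\id)\circ\widehat Q_1.
\end{equation}
It is defined near its fixed point $(A_1,\zeta_1)$ in
$\R^n\times\Lambda_1\cong\R^{n+m-1}$.

\subsection{The Criterion}

\begin{theorem}[Hsu and Ruan {\cite[Theorem 2.5]{HR}}]\label{thm_main}
Let Assumptions~\ref{hyp_inv}--\ref{hyp_int} hold, and suppose that
\[
  \det\big(D\widetilde P(A_1,\zeta_1)-\mathrm I_{n+m-1}\big)\ne0.
\]
Then for all small $\epsilon>0$ system \eqref{deq_pz} has a locally unique
periodic orbit $\Gamma_\epsilon$ that tends to the loop \eqref{config} in the
Hausdorff distance as $\epsilon\to0$. This orbit is orbitally asymptotically
stable if the spectral radius of $D\widetilde P(A_1,\zeta_1)$ is less than one,
and orbitally unstable if it is greater than one.
\end{theorem}

As in \cite{HR}, local uniqueness refers to fixed points of the return map
along the loop. They are unique in a neighborhood of $(A_1,\zeta_1)$ that does
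not depend on $\epsilon$. When $h=0$ every $\pi_i$ is the identity, and one
obtains \cite[Theorem 2.4]{HR}. If also $m=1$, then $\Lambda_i=\{0\}$, and one
obtains \cite[Theorem 2.3]{HR}.

\begin{remark}
Our numbering of \cite{HR} follows the arXiv version, in which we have
corrected some indices. There the exit conditions are printed with $J_i$ in
place of $J_{i+1}$, the sums defining $\zeta_i$ are shifted by one, and the
leftmost factor of \eqref{def_P} contains $\pi_N$. The loop leaves $M_i$ along
$\gamma_{i+1}$, so the indices above are the ones for which the maps compose.
They agree with the computation in \cite[Section 4.3]{HR}. The condition
$z^{(J_i)}\in I_{J_i}$ on $\gamma_i$ is used in \cite{HR} without being listed.
The divisor used there in \eqref{fast_pq} differs from ours by a positive
factor, which does not affect $\pi_i$. Two of our hypotheses are weaker than
those of \cite{HR}: $h$ need only vanish at the vertices, and
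$f(A_i,z_i,0)\ne0$ is not required.
\end{remark}

\section{Proof of the Criterion}
\label{sec_proof}

We introduce the chart in Section~\ref{sec_chart}, show in
Section~\ref{sec_trans} that the transition maps converge, and find the
periodic orbit in Section~\ref{sec_fixed}.

\subsection{The Chart}
\label{sec_chart}

For $q\in I_j$ let $\ell_j(q)=\ln(q-a_j)-\ln(b_j-q)$, where a term with an
infinite endpoint is omitted. Then $\ell_j'=1/d_j$. For $\epsilon>0$ the formula
\begin{equation}\label{def_w}
  w^{(j)}=z^{(j)}+\epsilon\,\ell_j\big(z^{(j)}\big)
\end{equation}
defines an increasing diffeomorphism from $I_j$ onto $\R$. Call its inverse
$Z_\epsilon^{(j)}$, and let $Z_0^{(j)}$ be the nearest-point projection of $\R$
onto $\overline{I_j}$. The functions
\[
  r_j=\frac{d_j\big(Z_\epsilon^{(j)}\big)}{\epsilon},
  \qquad
  \theta_j=\frac1{1+r_j}\in(0,1)
\]
depend only on $w^{(j)}$ and $\epsilon$, and
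$(Z_\epsilon^{(j)})'=1-\theta_j\le r_j$.

\begin{lemma}\label{lem_Z}
The following hold as $\epsilon\to0$.
\begin{enumerate}
\item[(a)] On compact subsets of $I_j$, $Z_\epsilon^{(j)}\to Z_0^{(j)}$ and
$\theta_j\to0$ in $C^1$.
\item[(b)] On compact subsets of $\R\setminus\overline{I_j}$,
$Z_\epsilon^{(j)}\to Z_0^{(j)}$, $r_j\to0$ and $\theta_j\to1$ in $C^1$.
\item[(c)] On compact subsets of $\R$, $Z_\epsilon^{(j)}\to Z_0^{(j)}$
uniformly.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the index $j$. On compact subsets of $I$, the map \eqref{def_w} tends
to the identity in $C^2$, and hence so does its inverse. Since
$\theta=1-Z_\epsilon'$, this gives (a).

If $w\le a-\delta$ with $\delta>0$, then
$\epsilon\ell(Z_\epsilon)=w-Z_\epsilon<-\delta$. Therefore
\[
  0<d(Z_\epsilon)\le Z_\epsilon-a=O(e^{-\delta/\epsilon}).
\]
So $r$, $Z_\epsilon'$ and $r'=d'(Z_\epsilon)Z_\epsilon'/\epsilon$ are all
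$O(\epsilon^{-2}e^{-\delta/\epsilon})$. The case $w\ge b+\delta$ is symmetric,
and (b) follows.

Finally, the functions $Z_\epsilon$ are $1$-Lipschitz and converge to $Z_0$ on
a dense set, which gives (c).
\end{proof}

By Assumption~\ref{hyp_inv} there are smooth functions $G^{(j)}$ and $H_j$ of
$(p,z,\epsilon)$ with
\begin{equation}\label{factor}
  g^{(j)}=d_j\big(z^{(j)}\big)\,G^{(j)},
  \qquad
  h=\sum_{j=1}^m d_j\big(z^{(j)}\big)\,H_j.
\end{equation}
Indeed, any smooth function is a smooth multiple of $d_j(z^{(j)})$ plus its
interpolation polynomial in $z^{(j)}$ at the one or two zeros of $d_j$.
For $g^{(j)}$ this remainder is zero. For $h$, divide by $d_1,\dots,d_m$ in
turn. The last remainder interpolates the values of $h$ at the vertices, so it
is zero too. Differentiating \eqref{factor} at a vertex gives
\begin{equation}\label{G_lambda}
  G^{(j)}(p,z_i,0)=\omega_i^{(j)}\lambda_i^{(j)}(p).
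\end{equation}

From \eqref{def_w} we get $\dot w^{(j)}=(\epsilon+d_j)G^{(j)}$. Thus, on
$\R^n\times I_1\times\dots\times I_m$ and in the coordinates $x=(p,w)$, system
\eqref{deq_pz} is exactly
\begin{equation}\label{deq_x}
  \dot x=\epsilon V_0+\sum_{j=1}^m d_jV_j,
  \qquad
  V_0=(f,G),\quad V_j=\big(H_j,\,G^{(j)}\mathsf e_j\big),
\end{equation}
with all functions evaluated at $z=Z_\epsilon(w)$. For any index $J$ we may
divide \eqref{deq_x} by $\epsilon+d_J>0$ without changing its oriented orbits.
The result is the vector field
\begin{equation}\label{def_X}
  X_\epsilon^J=\theta_J\Big(V_0+\sum_{j\ne J}r_jV_j\Big)+(1-\theta_J)V_J,
\end{equation}
whose $w^{(J)}$-component is $G^{(J)}$.

We now identify its limits. Near the slow and fast segments with index $i$ we
use the affine coordinates
\[
  \zeta^{(j)}=\omega_i^{(j)}\big(w^{(j)}-z_i^{(j)}\big),
\]
and we consider the open sets
\[
  U_i^\slow=\big\{\zeta^{(j)}<0\text{ for all }j\big\},
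  \qquad
  U_i^\fast=\big\{w^{(J_i)}\in I_{J_i},\ \zeta^{(j)}<0\text{ for }j\ne J_i\big\}.
\]
We have $Z_0(w)=z_i$ on the first and $Z_0(w)=z_i[w^{(J_i)}]$ on the second.
By Lemma~\ref{lem_Z}, in $C^1$ on compact subsets,
\begin{equation}\label{limits}
\begin{aligned}
  X_\epsilon^J&\to V_0(p,z_i,0)
    &&\text{on }U_i^\slow,\text{ for every }J,\\
  X_\epsilon^{J_i}&\to V_{J_i}\big(p,z_i[w^{(J_i)}],0\big)
    &&\text{on }U_i^\fast.
\end{aligned}
\end{equation}
The formulas on the right define smooth vector fields on the whole space.
By \eqref{G_lambda}, the first is system \eqref{slow_pzeta}. By \eqref{factor},
the second is system \eqref{fast_pq} with $q=w^{(J_i)}$ and with the other
components of $w$ constant.

Define the hyperplanes
\[
  \Sigma_i^\IN=\big\{w^{(J_i)}=z_i^{(J_i)}\big\},
  \qquad
  \Sigma_i^\OUT=\big\{w^{(J_{i+1})}=z_i^{(J_{i+1})}\big\}.
\]
The coordinates $(p,\zeta)$ with index $i$ identify them with
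$\R^n\times\Lambda_i$ and $\R^n\times\Lambda_{i+1}$. For $j\ne J_i$ the
coordinate $\zeta^{(j)}$ is the same for the indices $i-1$ and $i$. Hence the
loop \eqref{config} lifts to a closed curve made of the following $2N$ arcs.
\begin{itemize}
\item An orbit segment $\widehat\gamma_i$ of the second limit field runs from
$(B_{i-1},\zeta_i)\in\Sigma_{i-1}^\OUT$ to $(A_i,\zeta_i)\in\Sigma_i^\IN$.
Its transition map is $\pi_i\times\id$.
\item An orbit segment $\widehat\sigma_i$ of the first limit field runs from
$(A_i,\zeta_i)\in\Sigma_i^\IN$ to $(B_i,\zeta_{i+1})\in\Sigma_i^\OUT$.
Its transition map is $\widehat Q_i$.
\end{itemize}
By \eqref{negative}, these arcs lie in $U_i^\fast$ and $U_i^\slow$,
respectively, apart from their endpoints. At each endpoint, let $w^{(J)}$ be
the coordinate that defines the hyperplane. Then \eqref{negative},
\eqref{G_lambda} and Assumption~\ref{hyp_nondegen} give
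\begin{equation}\label{crossing}
  w^{(j)}\notin\overline{I_j}\quad\text{for }j\ne J,
  \qquad
  G^{(J)}\big(p,Z_0(w),0\big)\ne0.
\end{equation}

\subsection{The Transition Maps}
\label{sec_trans}

We use the following standard form of continuous dependence.

\begin{lemma}\label{lem_gronwall}
Let $R_\epsilon(s,y)$, $\epsilon\ge0$, be smooth functions on a tube
$\{s_0\le s\le s_1,\ y\in D_s\}$, where $D_s$ is the closed ball of radius
$\rho$ about a solution $\bar y(s)$ of $dy/ds=R_0(s,y)$. Suppose that
\[
  \eta_\epsilon=\int_{s_0}^{s_1}
  \big\|R_\epsilon(s,\cdot)-R_0(s,\cdot)\big\|_{C^1(D_s)}\,ds\to0
  \quad\text{as }\epsilon\to0.
\]
Then, for small $\epsilon$ and for $v$ in a fixed neighborhood of
$\bar y(s_0)$, the solution $y_\epsilon(s,v)$ of $dy/ds=R_\epsilon(s,y)$,
$y(s_0)=v$, exists on $[s_0,s_1]$. Moreover, $y_\epsilon\to y_0$ and
$D_vy_\epsilon\to D_vy_0$ uniformly in $(s,v)$.
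\end{lemma}

\begin{proof}
Choose the neighborhood so that $|y_0-\bar y|\le\rho/2$, and let $L$ bound
$D_yR_0$ and $D_y^2R_0$ on the tube. While $y_\epsilon$ stays in the tube,
\[
  |y_\epsilon-y_0|(s)\le\eta_\epsilon+L\int_{s_0}^s|y_\epsilon-y_0|.
\]
Gronwall's inequality gives $|y_\epsilon-y_0|\le\eta_\epsilon e^{L(s_1-s_0)}$,
so $y_\epsilon$ does not leave the tube when $\epsilon$ is small.
Put $W_\epsilon=D_vy_\epsilon$ and $C_\epsilon=D_yR_\epsilon(s,y_\epsilon)$. Then
\[
  \frac{d}{ds}(W_\epsilon-W_0)
  =C_\epsilon(W_\epsilon-W_0)+(C_\epsilon-C_0)W_0,
  \qquad (W_\epsilon-W_0)(s_0)=0,
\]
and
$\int|C_\epsilon-C_0|\le\eta_\epsilon+L\int|y_\epsilon-y_0|=O(\eta_\epsilon)$.
In particular $\int|C_\epsilon|$ is bounded, and Gronwall's inequality gives
$W_\epsilon-W_0=O(\eta_\epsilon)$.
\end{proof}

\begin{proposition}\label{prop_trans}
For small $\epsilon>0$, the transition maps
$\Sigma_{i-1}^\OUT\to\Sigma_i^\IN$ and $\Sigma_i^\IN\to\Sigma_i^\OUT$ of
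\eqref{deq_x} along $\widehat\gamma_i$ and $\widehat\sigma_i$ are defined on
fixed neighborhoods of the initial points of these arcs. As $\epsilon\to0$,
they converge in $C^1$ to $\pi_i\times\id$ and $\widehat Q_i$, respectively,
and the corresponding orbit segments converge uniformly, up to
parametrization, to those of the limit fields.
\end{proposition}

\begin{proof}
Fix one of the arcs. Let $U$ be its open set and $Y$ its limit field in
\eqref{limits}. We cut the arc into two short end pieces and a middle piece.
It suffices to treat each piece, since $C^1$ convergence is preserved under
composition.

\emph{The end pieces.}
Consider an endpoint, with $J$ as in \eqref{crossing}. For the arc
$\widehat\gamma_i$ we have $J=J_i$ at both ends, so in every case
$X_\epsilon^J\to Y$ on $U$. Write $x=(s,y)$, where $s=w^{(J)}$ and $y$ collects
the other coordinates. Let $s_*$ be the value of $s$ at the endpoint.
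By \eqref{crossing}, a sufficiently short end piece is a graph $y=\bar y(s)$
over a closed interval with one end at $s_*$. We choose a tube about this graph
so thin that \eqref{crossing} holds throughout it and its part with $s\ne s_*$
lies in $U$.

By Lemma~\ref{lem_Z}(c), the $s$-component
$G^{(J)}(p,Z_\epsilon(w),\epsilon)$ of $X_\epsilon^J$ converges to that of $Y$
uniformly on the tube. So for small $\epsilon$ it has the same sign and is
bounded away from zero. The orbits in the tube therefore solve
\[
  \frac{dy}{ds}=R_\epsilon(s,y),
  \qquad
  R_\epsilon=\frac{y\text{-component of }X_\epsilon^J}{G^{(J)}}.
\]
Let $R_0$ be the same quotient for $Y$. It is smooth on the closed tube.

In \eqref{def_X}, the functions $\theta_J$ and $Z_\epsilon^{(J)}$ are uniformly
bounded and do not depend on $y$. The functions $r_j$ and $Z_\epsilon^{(j)}$
with $j\ne J$ are bounded in $C^1$, by \eqref{crossing} and
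Lemma~\ref{lem_Z}(b). Hence $\|R_\epsilon(s,\cdot)\|_{C^1(D_s)}$ is bounded
uniformly in $s$ and $\epsilon$. For each $s\ne s_*$, \eqref{limits} gives
$R_\epsilon(s,\cdot)\to R_0(s,\cdot)$ in $C^1(D_s)$. By bounded convergence,
$\eta_\epsilon\to0$. Lemma~\ref{lem_gronwall}, with $s$ replaced by $-s$ if $s$
decreases along the piece, now gives the assertions for the end piece.

\emph{The middle piece.}
This is a compact orbit segment of $Y$ in $U$, transversal at its ends to the
two hyperplanes at which we cut. Near it, \eqref{limits} is a regular $C^1$
perturbation. Apply Lemma~\ref{lem_gronwall} with time as the independent
variable, on a slightly longer interval. The flows converge in $C^1$ with
respect to the initial point and, by the differential equation, with respect to
time. By transversality and the implicit function theorem, the hitting times
and the transition maps converge in $C^1$ as well.
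\end{proof}

\subsection{Proof of Theorem~\ref{thm_main}}
\label{sec_fixed}

Composing the $2N$ maps of Proposition~\ref{prop_trans}, we obtain a return map
$P_\epsilon$ of \eqref{deq_x} on a fixed neighborhood of $v_0=(A_1,\zeta_1)$ in
$\Sigma_1^\IN$, and
\[
  P_\epsilon\to\widetilde P\quad\text{in }C^1\text{ as }\epsilon\to0.
\]
The matrix $K=D\widetilde P(v_0)-\mathrm I$ is invertible, so the fixed points
of $P_\epsilon$ are those of
$T_\epsilon(v)=v-K^{-1}(P_\epsilon(v)-v)$. We have
\[
  DT_\epsilon(v)=K^{-1}\big(D\widetilde P(v_0)-DP_\epsilon(v)\big),
  \qquad T_\epsilon(v_0)\to v_0.
\]
Thus there is a closed ball about $v_0$ on which $|DT_\epsilon|\le1/2$ and
which $T_\epsilon$ maps into itself, for all small $\epsilon$. In this ball
$P_\epsilon$ has exactly one fixed point $v_\epsilon$, and
$|v_\epsilon-v_0|\le2|T_\epsilon(v_0)-v_0|\to0$.

The orbit of \eqref{deq_x} through $v_\epsilon$ is periodic, and by
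Proposition~\ref{prop_trans} it tends to
$\bigcup_i(\widehat\gamma_i\cup\widehat\sigma_i)$. Its image under the
diffeomorphism $(p,w)\mapsto(p,Z_\epsilon(w))$ is a periodic orbit
$\Gamma_\epsilon$ of \eqref{deq_pz}. By Lemma~\ref{lem_Z}(c), these
diffeomorphisms converge locally uniformly to $(p,w)\mapsto(p,Z_0(w))$, which
maps the lifted curve onto \eqref{config}. So $\Gamma_\epsilon$ tends to
\eqref{config} in the Hausdorff distance.

The nontrivial Floquet multipliers of $\Gamma_\epsilon$, taken over one circuit
of the loop, are the eigenvalues of $DP_\epsilon(v_\epsilon)$. They converge to
the eigenvalues of $D\widetilde P(v_0)$. A periodic orbit is orbitally
asymptotically stable if all its nontrivial multipliers have modulus less than
one, and orbitally unstable if one of them has modulus greater than one (see,
e.g., \cite[Section 8.2]{Henry}). This gives both stability assertions.
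\qed

\section{Examples}
\label{sec_ex}

Both examples are treated in \cite{HR}. We use them to show what the chart
looks like.

\subsection{Two Evolving Traits}

In the fast time, the model of \cite{CW} has the form
\[
  \dot p=\epsilon f(p,z),\qquad
  \dot z^{(j)}=z^{(j)}\big(1-z^{(j)}\big)E^{(j)}(p,z),\quad j=1,2,
\]
where $p$ collects the population densities and $z$ the mean traits. Here
$I_j=(0,1)$, $G=E$, $H_j=0$, and
\[
  w^{(j)}=z^{(j)}+\epsilon\ln\frac{z^{(j)}}{1-z^{(j)}}.
\]
The lines $w^{(j)}=0$ and $w^{(j)}=1$ divide the $w$-plane into nine cells.
The slow arcs lie over the four corner cells, where $p'=f(p,z_i)$ and
$w'=E(p,z_i)$. The fast arcs cross the four side cells parallel to an axis,
with $p$ constant. Assumption~\ref{hyp_int} keeps the lifted curve away from
the points where two of the lines meet.

\subsection{A Planar System}

Let $n=m=N=1$, $I_1=(0,\infty)$, $h=zH$ and $g=zG$. The chart is
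$w=z+\epsilon\ln z$, and the equation for an end piece is \eqref{idea}.
Write $f_0(p)=f(p,0,0)$, $G_0(p)=G(p,0,0)$, $A=A_1$ and $B=B_1$.
The entry-exit function $Q$ satisfies $\int_p^{Q(p)}G_0/f_0=0$. The map $\pi$
follows the system $\dot p=H$, $\dot z=G$ at $\epsilon=0$, which takes $(B,0)$
to $(A,0)$ in some time $T$. Differentiation and Liouville's formula give
\[
  Q'(A)=\frac{G_0(A)f_0(B)}{f_0(A)G_0(B)},
  \qquad
  \pi'(B)=\frac{G_0(B)}{G_0(A)}
  \exp\int_0^T(\partial_pH+\partial_zG)\,dt.
\]
Hence
\[
  \widetilde P'(A)=\frac{f_0(B)}{f_0(A)}
  \exp\int_0^T(\partial_pH+\partial_zG)\,dt.
\]
This number is positive. By Theorem~\ref{thm_main}, the loop gives rise to a
stable relaxation oscillation if it is less than one, and to an unstable one if
it is greater than one. This is the criterion of Hsu and Wolkowicz \cite{HW}.

\end{document}
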